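\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill\rule{4pt}{7pt}\medbreak}
\def\MM{\mathcal M}
\def\PP{\mathbf P}
\def\EE{\mathbf E}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf Matchings Avoiding the Partial Patterns\\[2mm]
$12\cdots(k+1)12\cdots k$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT
\end{center}
Chen, Mansour and Yan proved that the $3$-Catalan numbers count the matchings
avoiding $12312$. We treat the pattern $12\cdots(k+1)12\cdots k$ for every
$k\geq2$. The number of avoiding matchings with $n$ edges is asymptotic to
$c_k\gamma_k^n n^{-\alpha_k}$, where $\gamma_k$ is given in closed form and
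$\alpha_k$ is determined by an explicit cone. For the pattern $1234123$ the
exponent is irrational, so the counting sequence is not P-recursive. When the
edges covering no initial point are also recorded, the generating function is
algebraic for $k=2$ and fails to be D-finite for every $k\geq3$.
\medskip

\noindent{\sc Key words}: Matching, partial pattern, oscillating tableau,
random walk in a cone, D-finite series.

\noindent{\sc AMS Mathematical Subject Classifications}: 05A15, 05A16, 60G50.

\section{\normalsize Introduction}

A {\em matching} on $[2n]$ splits the points $1,\ldots,2n$ into $n$ pairs, called
{\em edges}. An edge $(i,j)$ with $i<j$ has {\em initial point} $i$ and {\em end
point} $j$. Number the edges in the order of their initial points, and write at
each point the number of its edge. The resulting word is the {\em canonical
sequential form} of the matching. For instance, $\{(1,6),(2,4),(3,8),(5,7)\}$
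becomes $12324143$.

A matching {\em contains} a pattern $\tau$ if this word has a subsequence
order-isomorphic to $\tau$, and {\em avoids} $\tau$ otherwise. We write
$\MM_n(\tau)$ for the set of matchings on $[2n]$ that avoid $\tau$. A pattern is
{\em partial} if one of its letters occurs only once. Occurrences of
$12\cdots k12\cdots k$ and $12\cdots kk\cdots21$ are called {\em $k$-crossings}
and {\em $k$-nestings}. A power series in $x$ is {\em D-finite} if it satisfies a
nontrivial linear differential equation with polynomial coefficients.
Equivalently, its coefficients are {\em P-recursive}: they satisfy a nontrivial
linear recurrence with polynomial coefficients.

Chen, Mansour and Yan \cite{CMY} obtained the formula
\begin{equation}\label{cat}
|\MM_n(12312)|=\frac{1}{2n+1}\binom{3n}{n},
\end{equation}
and found five other patterns with the same enumeration. Jel\'{\i}nek and Mansour
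\cite{JM} gave infinite families of Wilf-equivalent partial patterns and
classified those of length at most six. Among complete patterns, Chen, Deng, Du,
Stanley and Yan \cite{CDDSY} showed that matchings without a $k$-crossing have a
D-finite generating function for every $k$. Their number is asymptotic to a
constant times $(4d^2)^n n^{-d^2-d/2}$, where $d=k-1$; see \cite{JRW}. Bloom and
Elizalde \cite{BE} found an algebraic generating function for a further class of
patterns with three edges. Sets of such patterns are studied in \cite{BE} and by
Biswas, Shankar and Sivasubramanian \cite{BSS}.

The pattern $12312$ is the case $k=2$ of
\[
\tau_k=12\cdots k\,(k+1)\,12\cdots k .
\]
Throughout, $k\geq2$ and $d=k-1$. Since $\tau_k$ contains a $k$-crossing and is
contained in a $(k+1)$-crossing, the results above place the growth rate of
$|\MM_n(\tau_k)|$ between $4d^2$ and $4(d+1)^2$. For $k\geq3$ we know of no
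earlier enumeration beyond tables for small $n$.

In this paper we prove that, for every $k$,
\[
|\MM_n(\tau_k)|\sim c_k\,\gamma_k^{\,n}\,n^{-\alpha_k},\qquad
\gamma_k=\frac{8+20d^2-d^4+d(d^2+8)^{3/2}}{8},
\]
with a constant $c_k>0$. The values $\gamma_2=27/4$ and $\alpha_2=3/2$ agree with
(\ref{cat}). For $k\geq3$ the exponent $\alpha_k$ is given by the first Dirichlet
eigenvalue of an explicit spherical simplex, and
$d^2+d/2-5/8<\alpha_k<d^2+d/2$. For $\tau_3=1234123$ we find
\[
\gamma_3=9+6\sqrt3,\qquad
\alpha_3=1+\frac{\pi}{\arctan\sqrt{(3\sqrt3-3)/2}}=4.884\ldots.
\]
This exponent is irrational, and we deduce that $|\MM_n(1234123)|$ is not
P-recursive. Thus formula (\ref{cat}) has no D-finite analogue in the very next
case, although the two crossing patterns on either side of $1234123$ give
D-finite series. For permutations, Garrabrant and Pak \cite{GP} constructed a
large finite set of patterns whose avoiders are not P-recursive; here one pattern
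of length seven suffices.

We also consider a refinement. Call an edge {\em short} if no initial point lies
strictly between its two points, and {\em long} otherwise. Let $s(M)$ be the
number of short edges of $M$, and put
\[
a_n(y)=\sum_{M\in\MM_n(\tau_k)}y^{s(M)},\qquad
G_k(x,y)=\sum_{n\geq0}a_n(y)x^n .
\]
We show that $G_k(x,y)$ satisfies a linear differential equation in $x$ with
polynomial coefficients if and only if $k=2$. We expect the same to hold for
$G_k(x,1)$, but we prove this only for $k\leq3$. For $k\geq4$ it would follow from
the irrationality of $\alpha_k$, which we have not established.

Our starting point, as in \cite{CMY}, is the correspondence between matchings and
oscillating tableaux. In Section 2 we remove the unpaired letter of $\tau_k$ by
moving initial points. Related reductions, phrased in terms of fillings of
diagrams, are used in \cite{JM}. We arrive at a walk in a Weyl chamber whose steps
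are themselves paths. The limit theorems of Denisov and Wachtel \cite{DW1,DW2}
constrain only the ends of the steps, so in Section 3 we extend their local
theorem to this setting. Section 4 gives the asymptotic formula. In Section 5 we
use the method of Bostan, Raschel and Salvy \cite{BRS}, who ruled out
D-finiteness for quarter-plane walks by means of irrational exponents.

\section{\normalsize Matchings and oscillating tableaux}

An {\em oscillating tableau} is a sequence of partitions from $\emptyset$ to
$\emptyset$ in which each step adds or removes one square. The {\em type} of a
matching is the word obtained by writing $U$ for each initial point and $D$ for
each end point. We use the following result.

\begin{theorem}[\cite{CDDSY}]\label{osc}
There is a bijection between matchings on $[2m]$ and oscillating tableaux with
$2m$ steps, in which step $i$ adds a square exactly when $i$ is an initial point.
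The matching has a $k$-crossing (respectively, a $k$-nesting) if and only if one
of the partitions has at least $k$ rows (respectively, columns).
\end{theorem}

A {\em block} is a word of the form $D^bU$ or $D^bHD^c$, where $b,c\geq0$.

\begin{lemma}\label{blocks}
Matchings $M$ on $[2n]$ are in bijection with the tuples $(w_1,\ldots,w_n;M')$,
where $w_1,\ldots,w_n$ are blocks and $M'$ is a matching whose type is
$w_1\cdots w_n$ with the letters $H$ erased. The number of letters $H$ is $s(M)$.
Moreover, $M$ contains $\tau_k$ if and only if $M'$ has a $k$-crossing, and $M$
contains $12\cdots(k+1)k\cdots21$ if and only if $M'$ has a $k$-nesting.
\end{lemma}

\pf Let $t_1<\cdots<t_n$ be the initial points of $M$, and let $t_{n+1}=2n+1$.
Edge $r$ is short exactly when it ends before $t_{r+1}$. Read the points strictly
between $t_r$ and $t_{r+1}$, writing $H$ for the end point of edge $r$ and $D$ for
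any other point. If edge $r$ is long, append $U$. This gives a block $w_r$, and
the letters $D$ stand for the end points of long edges. To form $M'$, delete the
short edges, replace each long edge $(t_r,j)$ by $(t_{r+1},j)$, and renumber the
points. Then $M'$ has the stated type.

Conversely, given a tuple, write the blocks in a row and insert a new point in
front of each. If $w_r$ contains $H$, join the $r$-th new point to this $H$.
Otherwise join it to the letter $D$ that is matched in $M'$ with the $U$ of $w_r$.
That $D$ lies in a later block, so the new edge is long. Finally erase the letters
$U$. The two constructions are inverse to each other.

An occurrence of $\tau_k$ consists of edges $(i_1,j_1),\ldots,(i_k,j_k)$ with
$i_1<\cdots<i_k<j_1<\cdots<j_k$, together with a point between $i_k$ and $j_1$
whose edge starts after $i_k$. Such a point exists if and only if the first
initial point after $i_k$ precedes $j_1$. This says exactly that the $k$ edges are
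long and that their images form a $k$-crossing of $M'$. The argument for nestings
is the same, with the order of the end points reversed. \qed

\begin{example}
The matching $12324143$ has blocks $U$, $U$, $DU$, $DHD$, and $M'=122313$.
\end{example}

Consider the linear span of the partitions with at most $d$ rows. Let $\mathsf U$
and $\mathsf D$ send a partition to the sum of those basis elements obtained from
it by adding and by removing a square, respectively. Put
$\mathsf F=1+\mathsf D+\mathsf D^2+\cdots$.

\begin{theorem}\label{transfer}
The polynomial $a_n(y)$ is the coefficient of $\emptyset$ in
$(\mathsf U\mathsf F+y\mathsf F^2)^n\,\emptyset$. The same polynomial counts the
matchings avoiding $12\cdots(k+1)k\cdots21$.
\end{theorem}

\pf By Lemma \ref{blocks} and Theorem \ref{osc}, $a_n(y)$ counts the sequences of
$n$ blocks equipped with an oscillating tableau of at most $d$ rows that adds a
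square at each $U$ and removes one at each $D$. Each $H$ has weight $y$. The
blocks $D^bU$ together act as $\mathsf U\mathsf F$, and the blocks $D^bHD^c$ act
as $y\mathsf F^2$. For the second statement, conjugate all partitions. \qed

For $k=3$ and $n=1,\ldots,6$, the theorem gives $a_n(1)=1,3,15,101,823,7653$.
For $k=2$ it gives a refinement of (\ref{cat}).

\begin{corollary}\label{k2}
Let $g$ be the power series in $x$ defined by $g=x(1-g+yg)/(1-g)^2$. Then
$G_2(x,y)=g(1-g)/x$. In particular, $G_2(x,y)$ is algebraic.
\end{corollary}

\pf Let $\psi_h$ be the coefficient of the one-row partition $(h)$ in
$\sum_nx^n(\mathsf U\mathsf F+y\mathsf F^2)^n\emptyset$. These series are
determined by
\[
\psi_0=1+xy\sum_{j\geq0}(j+1)\psi_j,\qquad
\psi_h=x\sum_{j\geq0}\psi_{h-1+j}+xy\sum_{j\geq0}(j+1)\psi_{h+j}\quad(h\geq1).
\]
Since $g=x/(1-g)+xyg/(1-g)^2$, the series $\psi_h=g^{h+1}(1-g)/x$ satisfy both
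equations. \qed

At $y=1$ we get $G_2=1/(1-g)$ and $g=xG_2^2$. Hence $G_2=1+xG_2^3$, which is
equivalent to (\ref{cat}).

\section{\normalsize Random walks in a Weyl chamber}

Let
\[
W=\{z\in\mathbb R^d: z_1>\cdots>z_d>0\},\qquad \Lambda=W\cap\mathbb Z^d,\qquad
o=(d,d-1,\ldots,1).
\]
The map $\lambda\mapsto\lambda+o$ identifies the partitions with at most $d$ rows
with $\Lambda$. Adding or removing a square becomes a unit step $\pm e_i$ within
$\Lambda$.

Let $\omega_1,\omega_2,\ldots$ be independent, identically distributed finite
paths, possibly empty, with steps $\pm e_i$. Denote the number of steps of
$\omega_j$ by $\xi_j$ and its displacement by $X_j$. Put $S_n=X_1+\cdots+X_n$ and
$\eta_z=\min\{n\geq1:z+S_n\notin W\}$. For $z,z'\in\Lambda$ define
\[
P_n(z,z')=\PP(\eta_z>n,\ z+S_n=z').
\]
Let $Q_n(z,z')$ be the probability that the whole path $\omega_1\cdots\omega_n$,
started at $z$, stays in $W$ and ends at $z'$. Thus $Q_n\leq P_n$. In this section
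we assume the following.
\begin{itemize}
\item[(A1)] All moments of $\xi_1$ are finite.
\item[(A2)] $\EE X_1=0$, and $X_1$ takes each of the values $0,e_1,\ldots,e_d$
with positive probability.
\item[(A3)] $Q_1(o,o)>0$, and for each $z\in\Lambda$ there are $m,m'$ with
$Q_m(o,z)>0$ and $Q_{m'}(z,o)>0$.
\end{itemize}
By (A2), the walk is strongly aperiodic and the covariance matrix $\Sigma$ of
$X_1$ is nonsingular.

For an open convex cone $K\subset\mathbb R^d$ with $d\geq2$, let $\lambda_1$ be the
first Dirichlet eigenvalue of the Laplace--Beltrami operator on
$K\cap\mathbb S^{d-1}$, and put
\[
p(K)=\sqrt{\lambda_1+(d/2-1)^2}-(d/2-1).
\]
This is the degree of the homogeneous harmonic function that is positive in $K$
and vanishes on its boundary. For a half-line, put $p(K)=1$. We write
$p=p(\Sigma^{-1/2}W)$ and $\alpha=p+d/2$.

\begin{theorem}[Denisov and Wachtel]\label{DW}
Fix $z,z'\in\Lambda$. As $n\to\infty$, both $n^{p/2}\,\PP(\eta_z>n)$ and
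$n^{\alpha}P_n(z,z')$ tend to positive finite limits. Conditioned on $\eta_z>n$,
the vector $(z+S_n)/\sqrt n$ converges in law to a distribution with positive
density on $W$.
\end{theorem}

These are Theorems 1, 3 and 6 of \cite{DW1}, which hold for all convex cones by
\cite{DW2}. The limits are positive because, by (A3), both the walk and its
reversal can move from any point of $\Lambda$ to any other without leaving $W$.
The theorem applies equally to the reversed walk $-S_n$.

We also need two classical estimates for a nondegenerate lattice walk with mean
zero and finite variance. In dimension $d$, it is at any given point at time $m$
with probability $O(m^{-d/2})$. In dimension one, started at $t\geq1$, it stays
positive for $m$ steps with probability $O(t/\sqrt m)$. Below, $C$ denotes
constants that depend only on the law of $\omega_1$.

\begin{lemma}\label{uniform}
For all $z,z'\in\Lambda$ and $m\geq1$, we have
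$P_m(z,z')\leq C|z|^p|z'|^pm^{-\alpha}$.
\end{lemma}

\pf Choose an open ball $B\subset W$ at distance greater than $1$ from the
boundary of $W$. By Theorem \ref{DW}, there are $r_0$ and $c>0$ such that
\[
\PP(\eta_o>r,\ o+S_r\in\sqrt r\,B)\geq c\,r^{-p/2}\qquad(r\geq r_0).
\]
Take $r=\max(r_0,\lceil|z|^2\rceil)$. Then $\sqrt r\,B\subset z+W$. Since
$W+W\subset W$, the walk is at least as likely to survive from a point of $z+W$ as
from $z$. Therefore
\[
c\,r^{-p/2}\,\PP(\eta_z>m)\leq\PP(\eta_o>r+m)\leq Cm^{-p/2}.
\]
As $|z|\geq1$, this gives $\PP(\eta_z>m)\leq C|z|^pm^{-p/2}$. The same bound holds
for the reversed walk.

Now let $m\geq3$, the other cases being trivial. In the event defining
$P_m(z,z')$, the first $\lfloor m/3\rfloor$ increments survive from $z$, and the
last $\lfloor m/3\rfloor$, read backwards, survive from $z'$. Given these
increments, the remaining ones must have a prescribed sum, which has probability
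at most $Cm^{-d/2}$. Multiplying the three bounds proves the lemma. \qed

Start the walk at $o$, and call an index $j$ {\em bad} if the path $\omega_j$,
started at $o+S_{j-1}$, has a vertex outside $W$. Let $E_n$ be the event that
$\eta_o>n$ and $S_n=0$. Then $Q_n(o,o)$ is the probability that $E_n$ occurs and
none of $1,\ldots,n$ is bad.

\begin{lemma}\label{bad}
For $1\leq j\leq n$, we have
$\PP(E_n,\ j\text{ is bad})\leq Cn^{-\alpha}\min(j,n+1-j)^{-5/4}$.
\end{lemma}

\pf By reversing time we may assume that $j\leq(n+1)/2$. We may also assume that
$j$ is large, since $\PP(E_n)\leq Cn^{-\alpha}$. Put $h=\lfloor j/3\rfloor$, so
that $n-j-h\geq n/4$. The Markov property at time $j+h$ and Lemma \ref{uniform}
give
\begin{equation}\label{markov}
\PP(E_n,\ j\text{ is bad})\leq Cn^{-\alpha}\,
\EE\big[\,|o+S_{j+h}|^p;\ \eta_o>j+h,\ j\text{ is bad}\,\big].
\end{equation}
Let $\varepsilon=1/(4p+12)$. By (A1), $\EE|S_m|^q=O(m^{q/2})$ for every $q\geq2$.
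So the event that $\xi_j>j^\varepsilon$ or $|S_{j+h}|>j^{1/2+\varepsilon}$ has
probability $O(j^{-q})$ for every $q$. By the Cauchy--Schwarz inequality, it
contributes $O(j^{-2})$ to the expectation in (\ref{markov}). The remaining
contribution is at most
\begin{equation}\label{typical}
Cj^{p/2+p\varepsilon}\,\PP(\eta_o>j+h,\ j\text{ is bad},\ \xi_j\leq j^\varepsilon).
\end{equation}

The cone $W$ is defined by the positivity of the $d$ linear forms $z_i-z_{i+1}$
and $z_d$. A unit step changes each of them by at most one. Hence, on the event in
(\ref{typical}), one of these forms $\ell$ satisfies $\ell(o+S_j)=t$ for an
integer $t$ with $1\leq t\leq j^\varepsilon$. Fix $\ell$ and $t$. The following
conditions are then necessary, and they concern disjoint sets of increments.
\begin{itemize}
\item[(1)] The increments $X_1,\ldots,X_h$ survive from $o$.
\item[(2)] The walk from $t$ with steps $-\ell(X_j),\ldots,-\ell(X_{j-h+1})$ stays
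positive.
\item[(3)] The walk from $t$ with steps $\ell(X_{j+1}),\ldots,\ell(X_{j+h})$ stays
positive.
\end{itemize}
Their probabilities are at most $Ch^{-p/2}$, $Ct/\sqrt h$ and $Ct/\sqrt h$. Given
these increments, the equation $\ell(o+S_j)=t$ prescribes the value of
$\ell(X_{h+1}+\cdots+X_{j-h})$, which has probability at most $C/\sqrt h$. Summing
over $\ell$ and $t$, we bound (\ref{typical}) by
$Cj^{(p+3)\varepsilon-3/2}=Cj^{-5/4}$. \qed

\begin{theorem}\label{local}
Under {\rm(A1)--(A3)}, there is a constant $c>0$ such that
$Q_n(o,o)\sim c\,n^{-\alpha}$.
\end{theorem}

\pf Fix $N$ and let $n>2N$. By Lemma \ref{bad},
\begin{equation}\label{middle}
\PP(E_n,\ \text{some $j$ with $N<j\leq n-N$ is bad})\leq CN^{-1/4}n^{-\alpha}.
\end{equation}
It follows that $n^\alpha Q_n(o,o)$ differs by at most $CN^{-1/4}$ from
\[
n^\alpha\sum_{z,z'\in\Lambda}Q_N(o,z)\,P_{n-2N}(z,z')\,Q_N(z',o).
\]
This expression converges as $n\to\infty$, by Theorem \ref{DW} and dominated
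convergence. The domination comes from Lemma \ref{uniform} and (A1). Since $N$ is
arbitrary, $n^\alpha Q_n(o,o)$ has a finite limit $c$.

It remains to show that $c>0$. Let $c_0=\lim n^\alpha\PP(E_n)>0$, and fix $N$ so
large that the constant $CN^{-1/4}$ in (\ref{middle}) is less than $c_0/2$. For
large $n$ we then have
\[
\sum_{z,z'\in\Lambda}P_N(o,z)\,Q_{n-2N}(z,z')\,P_N(z',o)\geq\frac{c_0}{2}\,n^{-\alpha}.
\]
By Lemma \ref{uniform} and (A1), there is a finite set $Z\subset\Lambda$,
independent of $n$, such that the terms with $z,z'\in Z$ contribute at least
$c_0n^{-\alpha}/4$. By (A3), there are $N'$ and $\delta>0$ such that
$Q_{N'}(o,z)\geq\delta$ and $Q_{N'}(z,o)\geq\delta$ for all $z\in Z$. Hence
$Q_{n-2N+2N'}(o,o)\geq\delta^2c_0n^{-\alpha}/4$, and so $c>0$. \qed

\section{\normalsize Matchings and random walks}

We first describe the cones that will occur. Let $e=(1,\ldots,1)/\sqrt d$. For
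$R\geq1$ put
\[
\Sigma_R=I+(R-1)ee^{T},\qquad K_R=\Sigma_R^{-1/2}W,\qquad \alpha(R)=p(K_R)+d/2 .
\]
If $\bar z$ denotes the mean of the coordinates of $z$, then
\begin{equation}\label{cone}
K_R=\{z: z_1>\cdots>z_d,\ \ z_d+(\sqrt R-1)\bar z>0\}.
\end{equation}
For $d=1$ we have $\alpha(R)=3/2$.

\begin{lemma}\label{exponent}
Let $d\geq2$. The function $\alpha(R)$ is continuous and strictly decreasing, with
$\alpha(1)=d^2+d/2$ and $\alpha(R)\geq\alpha(1)/\sqrt R$. For $d=2$ we have
$\alpha(R)=1+\pi/\arctan\sqrt R$.
\end{lemma}

\pf The polynomial $\prod_iz_i\prod_{i<j}(z_i^2-z_j^2)$ has degree $d^2$, is
harmonic and positive in $W=K_1$, and vanishes on its boundary. This gives
$\alpha(1)$. On $K_R$ we have $\bar z>0$, because $\bar z\geq z_d$. So (\ref{cone})
shows that increasing $R$ enlarges $K_R$ by a set with nonempty interior. By the
strict domain monotonicity of $\lambda_1$, the function $\alpha(R)$ is strictly
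decreasing.

Let $\chi$ be the positive homogeneous harmonic function of $K_R$. Then
$\chi(z)\exp(-|z|^2/2)$ is a positive Dirichlet eigenfunction of $-\Delta+|z|^2$ on
$K_R$, with eigenvalue $2\alpha(R)$. It is therefore the ground state. After a
dilation and the change of variables $\Sigma_R^{1/2}$, the variational principle
reads
\[
2\sqrt t\,\alpha(R)=\inf_f\int_W
\Big(\langle\nabla f,\Sigma_R\nabla f\rangle
+t\,\langle z,\Sigma_R^{-1}z\rangle f^2\Big)\,dz\qquad(t>0),
\]
where $f$ ranges over the smooth functions with compact support in $W$ and
$\int f^2=1$. If $R'\geq R$, then $\Sigma_{R'}\geq\Sigma_R$ and
$\Sigma_{R'}^{-1}\geq(R/R')\Sigma_R^{-1}$ as quadratic forms. Hence
$\alpha(R')\geq\sqrt{R/R'}\,\alpha(R)$. This gives the lower bound and, together
with monotonicity, the continuity.

For $d=2$, the cone $W$ is spanned by $e$ and $e+e'$, where $e'=(1,-1)/\sqrt2$. So
$K_R$ is spanned by $e$ and $R^{-1/2}e+e'$. It is a sector of angle
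$\theta=\arctan\sqrt R$, and $p(K_R)=\pi/\theta$. \qed

\begin{theorem}\label{main}
Let $k\geq2$ and $y>0$. Let $v\in(0,1)$ be the positive root of
$2yv^2+d^2v-d^2=0$, and put
\begin{equation}\label{param}
\gamma=\frac{d^2(1+v)^3}{2v^2},\qquad R=1+\frac{v(1-v)}{2}.
\end{equation}
Then $a_n(y)\sim c\,\gamma^n\,n^{-\alpha(R)}$ for some constant $c=c(k,y)>0$.
\end{theorem}

\pf A {\em directed block} is a block in which each letter $U$ is assigned a step
$e_i$ and each letter $D$ a step $-e_i$, where $1\leq i\leq d$. It determines a
path, whose displacement we call $X$. By Theorem \ref{transfer}, $a_n(y)$ counts
the sequences of $n$ directed blocks whose path goes from $o$ to $o$ inside $W$,
with weight $y$ for each $H$.

Let $u=v/(1+v)$. Give each $D$ the additional weight $u/d$ and each $U$ the
additional weight $d/u$. These factors cancel on closed paths. For
$s\in\mathbb R^d$ near $0$, the sum over all directed blocks of the weight times
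$\exp\langle s,X\rangle$ is
\[
\Phi(s)=\frac{B}{1-A}+\frac{y}{(1-A)^2},\qquad
A=\frac ud\sum_i\exp(-s_i),\quad B=\frac du\sum_i\exp(s_i).
\]
On the diagonal we have $\Phi(t,\ldots,t)=\varphi(u\exp(-t))$, where
\[
\varphi(u)=\frac{d^2}{u(1-u)}+\frac{y}{(1-u)^2}
=d^2\Big(v+2+\frac1v\Big)+y(1+v)^2 .
\]
Regarding $u$ and $v=u/(1-u)$ as variables for the moment, we find
\[
\frac{d\varphi}{dv}=\frac{(1+v)(2yv^2+d^2v-d^2)}{v^2},\qquad
\frac{d^2\varphi}{dv^2}=\frac{2d^2}{v^3}+2y,\qquad
u\,\frac{dv}{du}=v(1+v).
\]
At the chosen point $y=d^2(1-v)/(2v^2)$. Thus $\varphi'(u)=0$ and
$\Phi(0)=\varphi(u)=\gamma$. Dividing the weights by $\gamma$ gives a probability
distribution on directed blocks, for which
\[
a_n(y)=\gamma^n\,Q_n(o,o).
\]

We check the assumptions of Section 3. Since $u<1$, the length of a block has an
exponential tail, which gives (A1). The law of $X$ is invariant under permutations
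of the coordinates, so $\varphi'(u)=0$ implies $\EE X=0$. The blocks $H$ and $U$
supply the values $0,e_1,\ldots,e_d$, which gives (A2). The block $H$ stays at
$o$. Every partition can be built by blocks $U$, and emptied by a single block
$D^bH$. This gives (A3).

By symmetry, the covariance matrix $\Sigma$ of $X$ has the eigenvector $e$ and is
scalar on $e^\perp$. The eigenvalue on $e$ is
\[
\frac{u^2\varphi''(u)}{d\gamma}
=\frac{v^2(1+v)^2}{d\gamma}\Big(\frac{2d^2}{v^3}+2y\Big)
=\frac{d(1+v)^2}{v\gamma}\,(2+v-v^2).
\]
If $s\perp e$ is a unit vector, then passing from $0$ to $ts$ multiplies both $A$
and $B$ by $1+t^2/(2d)+O(t^3)$. The condition $\varphi'(u)=0$ says that, at the
origin,
\[
A\,\frac{\partial\Phi}{\partial A}=B\,\frac{\partial\Phi}{\partial B}
=\frac{d^2(1+v)^2}{v}.
\]
So the eigenvalue on $e^\perp$ is $2d(1+v)^2/(v\gamma)$. The ratio of the two
eigenvalues is $R$. Hence $\Sigma$ is a multiple of $\Sigma_R$, and
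$\Sigma^{-1/2}W=K_R$. Theorem \ref{local} completes the proof. \qed

\begin{corollary}\label{plain}
For every $k\geq2$ we have $|\MM_n(\tau_k)|\sim c_k\gamma_k^nn^{-\alpha_k}$, where
$c_k>0$,
\[
\gamma_k=\frac{8+20d^2-d^4+d(d^2+8)^{3/2}}{8},\qquad
\alpha_k=\alpha\Big(1+\frac{v^3}{d^2}\Big),\qquad
v=\frac{d\sqrt{d^2+8}-d^2}{4}.
\]
For $k\geq3$ we have $d^2+d/2-5/8<\alpha_k<d^2+d/2$.
\end{corollary}

\pf Put $y=1$ in Theorem \ref{main}. Then $1-v=2v^2/d^2$, and substitution in
(\ref{param}) gives the formulas. For $d\geq2$, Lemma \ref{exponent} yields
\[
0<\alpha(1)-\alpha_k\leq\alpha(1)\,\frac{R-1}{2}<\frac{d^2+d/2}{2d^2}\leq\frac58 .
\]
This proves the bounds. \qed

The number $d^2+8$ is a square only for $d=1$. So for every $k\geq3$ the ratio of
consecutive terms of $|\MM_n(\tau_k)|$ has an irrational limit. Unlike the ratio
in (\ref{cat}), it cannot be a rational function of $n$.

\section{\normalsize Matchings and D-finite series}

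A {\em G-function} is a D-finite series $\sum h_nx^n$ with algebraic coefficients
such that, for some constant $C$, all conjugates of $h_n$ have modulus at most
$C^{n+1}$, and $h_0,\ldots,h_n$ have a common denominator at most $C^{n+1}$.
Derivatives of G-functions are G-functions. We use the following theorem; see
\cite[Section 3]{An}.

\begin{theorem}[Andr\'e, Chudnovsky, Katz]\label{ACK}
The linear differential equation of minimal order satisfied by a nonzero
G-function has only regular singular points, and all its local exponents are
rational.
\end{theorem}

The second assertion of the next lemma is the criterion used in \cite{BRS}; see
also Garoufalidis \cite{Ga}. We include a proof because we need the first
assertion as well. We write $(\beta)_i=\beta(\beta+1)\cdots(\beta+i-1)$.

\begin{lemma}\label{indicial}
Let $H(x)=\sum h_nx^n$ with $h_n\sim c\gamma^nn^{\beta-1}$, where
$c,\gamma,\beta>0$. Suppose that $\sum_{i,j}q_{ij}(1-\gamma x)^jH^{(i)}(x)=0$,
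where the sum is finite and $q_{ij}=0$ whenever $j-i<\mu$. Then
\begin{equation}\label{ind}
\sum_iq_{i,i+\mu}\,\gamma^i\,(\beta)_i=0 .
\end{equation}
If $H$ is a G-function, then $\beta$ is rational.
\end{lemma}

\pf The coefficient of $x^n$ in $H^{(i)}$ is asymptotic to
$c\gamma^{n+i}n^{\beta+i-1}$. By the Abelian theorem for power series,
\[
H^{(i)}(x)\sim c\,\Gamma(\beta)\,(\beta)_i\,\gamma^i\,(1-\gamma x)^{-\beta-i}
\]
as $x$ increases to $1/\gamma$. Multiplying the differential equation by
$(1-\gamma x)^{\beta-\mu}$ and passing to the limit gives (\ref{ind}). For a
G-function, take the minimal equation and the largest admissible $\mu$. Then
(\ref{ind}) says that $-\beta$ is a root of the indicial polynomial at $1/\gamma$.
So $\beta$ is rational by Theorem \ref{ACK}. \qed

\begin{theorem}\label{k3}
We have
\[
|\MM_n(1234123)|\sim c_3\,(9+6\sqrt3)^n\,n^{-1-\pi/\theta},\qquad
\theta=\arctan\sqrt{(3\sqrt3-3)/2},
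\]
and this sequence is not P-recursive.
\end{theorem}

\pf For $d=2$ and $y=1$ we have $v=\sqrt3-1$ and $R=(3\sqrt3-3)/2$. The formula
follows from Corollary \ref{plain} and Lemma \ref{exponent}.

If $\theta/\pi$ were rational, every conjugate of $\cos2\theta=(1-R)/(1+R)$ would
lie in $[-1,1]$. But the conjugate $R'=-(3\sqrt3+3)/2$ of $R$ is negative, so
$|(1-R')/(1+R')|>1$. Hence $\alpha_3=1+\pi/\theta$ is irrational.

If $G_3(x,1)$ were D-finite, it would be a G-function, since its coefficients are
integers of exponential growth. Lemma \ref{indicial}, applied to its fifth
derivative, would then show that $\beta=6-\alpha_3$ is rational, a contradiction.
\qed

By Theorem \ref{transfer}, the same conclusion holds for $1234321$. It can also be
stated without partial patterns, since avoiding $1234123$ is the same as avoiding
all four of $12341234$, $12341243$, $12341423$ and $12344123$.

For larger $k$ we have no formula for $\alpha(R)$. For the refined series,
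however, it is enough to know that the exponent varies with $y$.

\begin{theorem}\label{all}
Let $k\geq2$. The series $G_k(x,y)$ satisfies a nontrivial linear differential
equation in $x$ with coefficients in $\mathbb C[x,y]$ if and only if $k=2$.
\end{theorem}

\pf For $k=2$ the series is algebraic by Corollary \ref{k2}, so such an equation
exists. Let $k\geq3$, and suppose that one exists. Since $G_k$ has rational
coefficients, there is also one with coefficients in $\mathbb Q[x,y]$. Thus the
$x$-derivatives of $G_k$ span a finite-dimensional space over $\mathbb Q(x,y)$.
Put $m=d^2+d$ and $H=\partial_x^mG_k$. Then
\begin{equation}\label{ode}
\sum_iq_i(x,y)\,\partial_x^iH=0
\end{equation}
for some polynomials $q_i\in\mathbb Q[x,y]$, not all zero and with no common
factor.

For $0<v<1/2$, put $y=d^2(1-v)/(2v^2)$ and define $\gamma$ and $R$ by
(\ref{param}). By Theorem \ref{main}, the coefficient of $x^n$ in $H$ is
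asymptotic to a positive multiple of $\gamma^nn^{\beta(v)-1}$, where
\[
\beta(v)=m+1-\alpha\big(1+v(1-v)/2\big)>0 .
\]
By Lemma \ref{exponent}, $\beta(v)$ is continuous and strictly increasing on
$(0,1/2)$.

Both $y$ and $\gamma$ are rational functions of $v$. So we may write
$q_i=\sum_jq_{ij}(v)(1-\gamma x)^j$, where the functions $q_{ij}\in\mathbb Q(v)$
have no poles in $(0,1/2)$. Let $\mu$ be the least value of $j-i$ for which
$q_{ij}$ is not identically zero. The polynomials $(\beta)_i$ have distinct
degrees, so
\[
J(v,\beta)=\sum_iq_{i,i+\mu}(v)\,\gamma^i\,(\beta)_i
\]
is a nonzero element of $\mathbb Q(v)[\beta]$. By Lemma \ref{indicial}, we have
$J(v,\beta(v))=0$ for all $v\in(0,1/2)$.

There are only finitely many numbers $\beta_0$ for which $J(v,\beta_0)$ vanishes
identically in $v$. The values of $\beta(v)$ fill an interval, so we can choose
$v_0$ such that $\beta_0=\beta(v_0)$ is algebraic, irrational, and not one of
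these numbers. The equation $J(v_0,\beta_0)=0$ shows that $v_0$ is algebraic.
Hence the corresponding value $y_0$ of $y$ is algebraic.

The polynomials $q_i(x,y_0)$ are not all zero, since otherwise the minimal
polynomial of $y_0$ would divide every $q_i$. So $H(x,y_0)$ is D-finite by
(\ref{ode}). Each $a_n(y)$ has degree at most $n$ and nonnegative integer
coefficients, whose sum is $O(\gamma_k^n)$. Therefore the conjugates and
denominators of the numbers $a_n(y_0)$ grow at most exponentially, and $H(x,y_0)$
is a G-function. By Lemma \ref{indicial}, $\beta_0$ is rational, contrary to its
choice. \qed

Theorem \ref{all} does not decide the single value $y=1$, and it remains open
whether $|\MM_n(\tau_k)|$ is P-recursive for some $k\geq4$. By Lemma
\ref{indicial}, this could happen only if $\alpha_k$ were rational. The
corresponding question about the exponent is open even for three-dimensional
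Kreweras walks; see Biroli \cite{Bi}.

\end{document}
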